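\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\gh}{\widehat{g}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The extreme values of the mean square of the error term\\ in the prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $I(X)=\int_X^{2X}(\psi(x)-x)^2\,dx$. For large $X$ we prove that $I(X)/X^2>0.0041$ and, on the Riemann hypothesis, that $I(X)/X^2<0.413$. The previous constants were $1/5374$ and $0.8603$. On the same hypothesis, ours cannot be replaced by $0.0132$ and $0.348$. If the ordinates of the zeros are also linearly independent, then the optimal constants are the extrema of an explicit quadratic form, and the optimal upper constant exceeds $0.38$.
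\end{abstract}

\section{Introduction}

Write $\psi(x)=\sum_{n\le x}\Lambda(n)$ for Chebyshev's function, and put
\[
I(X):=\int_X^{2X}(\psi(x)-x)^2\,dx .
\]
Cram\'er \cite{Cramer} deduced from the Riemann hypothesis (RH) that $I(X)\ll X^2$, and Pintz \cite{Pintz} asserted that the implied constant can be taken as $1$ for large $X$. The reverse inequality needs no hypothesis. It follows from lower bounds for the mean of $|\psi(x)-x|$, such as those of Pintz \cite{Pintz} and of Stechkin and Popov \cite{SP}; the latter gives $I(X)\ge X^2/40\,000$ for large $X$.

The best constants of which we know are due to Brent, Platt and Trudgian \cite{BPT}. They proved that
\begin{equation}\label{eq:old}
\frac1{5374}\le\frac{I(X)}{X^2}\le0.8603
\end{equation}
for large $X$, the upper bound being conditional on RH, and that $I(X)/X^2$ does not converge. We more than halve the upper constant in \eqref{eq:old}, and multiply the lower one by $22$.

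\begin{theorem}\label{th:main}
For all sufficiently large $X$ we have $I(X)>0.0041X^2$. If RH holds, then $I(X)<0.413X^2$ for all sufficiently large $X$.
\end{theorem}

Corollary~\ref{cor:all} gives a version for every $X\ge2$. One would like to know the best possible constants, namely
\[
A_1:=\liminf_{X\to\infty}\frac{I(X)}{X^2},\qquad A_2:=\limsup_{X\to\infty}\frac{I(X)}{X^2}.
\]
For $x>0$ let $D(x):=\sum_\rho x^\rho/\rho$, summed symmetrically over the nontrivial zeros of $\zeta(s)$.

\begin{theorem}\label{th:RH}
Assume RH. The limit points of $I(X)/X^2$ fill the interval $[A_1,A_2]$, whose endpoints are the infimum and the supremum of $X^{-2}\int_X^{2X}D(x)^2\,dx$ over all $X>0$. Moreover,
\[
0.0041<A_1<0.0132,\qquad 0.348<A_2<0.413 .
\]
\end{theorem}

Still assuming RH, let $\rho_n=\frac12+i\gamma_n$ $(n\ge1)$ be the zeros in the upper half-plane, listed by height and with multiplicity. Let $\T$ be the compact group of sequences $z=(z_n)$ with $|z_n|=1$, and define
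\begin{equation}\label{eq:Q}
f_z(t):=2\Re\sum_{n\ge1}\frac{z_ne^{i\gamma_nt}}{\rho_n},\qquad
Q(z):=\int_0^{\log2}e^{2t}f_z(t)^2\,dt .
\end{equation}
Put $m:=\min_\T Q$ and $M:=\max_\T Q$. We denote by LI the conjecture that the $\gamma_n$ are linearly independent over $\mathbb Q$.

\begin{theorem}\label{th:LI}
Assume RH. Then $m\le A_1<A_2\le M$, with $m>0.0041$ and $0.38<M<0.413$. If LI also holds, then $A_1=m$ and $A_2=M$.
\end{theorem}

Thus the upper constant in Theorem~\ref{th:main} is within $19\%$ of the truth on RH, and within $9\%$ on RH and LI. We locate $A_1$ only to within a factor of $3.3$. We have not found the numerical values of $m$ and $M$, and we cannot identify them with $A_1$ and $A_2$ without LI.

The upper bound in \eqref{eq:old} comes from taking absolute values in the double series for $Q$. The resulting sum exceeds $0.852$ (see \cite[Cor.~2]{BPT}), so a longer computation would gain little. We first replace the weight in \eqref{eq:Q} by a positive definite majorant. This is Wiener's majorant principle, for which see \cite[Ch.~7]{Mont} and \cite{GT}. Our majorant has such short support that the new double series can be estimated by the explicit formula, with $2$ as the only prime involved.

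For the lower bound we follow \cite{SP} and \cite{BPT} in isolating the first zero by a test function. The gain comes from working in $L^2$ throughout, and from adapting a real test function to the unknown phase of that zero. The numerical work needs only the first eleven zeros, and can be repeated on a calculator.

We collect explicit formulae and two integrals in \S\ref{sec:prelim}. We bound $M$ from above in \S\ref{sec:upper} and $m$ from below in \S\ref{sec:lower}, which proves Theorem~\ref{th:main}. Theorems~\ref{th:RH} and~\ref{th:LI} are proved in \S\ref{sec:limit}.

We write $\ell=\log2$, and $C$ for Euler's constant. The symbols $\rho=\frac12+i\gamma$ and $\rho'=\frac12+i\gamma'$ denote nontrivial zeros in either half-plane, counted with multiplicity. RH is assumed from now on, unless we say otherwise.

\section{Preliminary results}\label{sec:prelim}

The classical explicit formulae (see \cite[Thm.~12.5]{MV} and \cite[p.~81]{Ingham}) state that, when neither $x$ nor $1/x$ is a prime power,
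\begin{align}
D(x)&=x-\psi(x)-\log2\pi-\tfrac12\log(1-x^{-2}) &&(x>1),\label{eq:big}\\
D(x)&=\sum_{n\le1/x}\frac{\Lambda(n)}n+\log x+C+x-\frac12\log\frac{1+x}{1-x} &&(0<x<1).\label{eq:small}
\end{align}
Differentiating \eqref{eq:small} twice shows that $D$ is concave on each of $(\frac13,\frac12)$ and $(\frac12,1)$.

The first eleven ordinates belong to simple zeros, and are, to six decimals,
\begin{equation}\label{eq:zeros}
\begin{gathered}
14.134725,\ \ 21.022040,\ \ 25.010858,\ \ 30.424876,\ \ 32.935062,\ \ 37.586178,\\
40.918719,\ \ 43.327073,\ \ 48.005151,\ \ 49.773832,\ \ 52.970321 .
\end{gathered}
\end{equation}
By \cite[Cor.~1]{BPT}, the number $N(T)$ of zeros with $0<\gamma\le T$ satisfies
\begin{equation}\label{eq:NT}
N(T)\le\frac T{2\pi}\log\frac T{2\pi e}+\frac78+0.28\log T\qquad(T\ge2\pi).
\end{equation}

The series $\sum_{\rho,\rho'}|\rho\rho'|^{-1}(1+|\gamma-\gamma'|)^{-1}$ converges, by \cite[(13.16)]{MV}. Hence the series for $f_z$ converges in $L^2$ on bounded intervals, uniformly in $z$. This justifies the termwise integrations below, and shows that $Q$ is continuous on $\T$. Put $z(X):=(X^{i\gamma_n})_{n\ge1}$.

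\begin{lemma}\label{lem:reduce}
For $X>0$ we have $Q(z(X))=X^{-2}\int_X^{2X}D(x)^2\,dx$. For $X\ge2$,
\[
\Bigl|\sqrt{I(X)}-X\sqrt{Q(z(X))}\Bigr|\le\sqrt X\log2\pi .
\]
\end{lemma}
\begin{proof}
Substitute $x=Xe^t$, so that $D(x)=x^{1/2}f_{z(X)}(t)$ almost everywhere. The second claim follows from Minkowski's inequality, since \eqref{eq:big} gives $|\psi(x)-x+D(x)|\le\log2\pi$ for almost all $x\ge2$.
\end{proof}

\begin{lemma}\label{lem:K}
We have
\[
\int_{1/2}^1D(x)^2\,dx=0.048441\ldots,\qquad \int_{9/10}^1D(x)^2\,dx=0.046769\ldots .
\]
\end{lemma}
\begin{proof}
Let $0<a\le\frac12$ and $0<y<1$. By \eqref{eq:small},
\[
-D(1-ay)=-\tfrac12\log y+\sum_{k\ge0}q_ky^k,
\]
where $q_0=-1-C-\frac12\log(a/2)$, $q_1=7a/4$, and $q_k=(1-2^{-k-1})a^k/k$ for $k\ge2$. Squaring and integrating gives
\[
\int_{1-a}^1D(x)^2\,dx=a\left(\tfrac12+q_0+q_0^2+s_1+2q_0s_2+s_3\right),
\]
where
\[
s_1=\sum_{k\ge1}\frac{q_k}{(k+1)^2},\qquad s_2=\sum_{k\ge1}\frac{q_k}{k+1},\qquad s_3=\sum_{j,k\ge1}\frac{q_jq_k}{j+k+1}.
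\]
These series converge geometrically. Their values, with errors below $10^{-7}$, are
\[
\begin{array}{c|cccc}
a&q_0&s_1&s_2&s_3\\\hline
1/2&-0.8840685&0.2342002&0.4883759&0.3286902\\
1/10&-0.0793495&0.0442567&0.0890417&0.0106189
\end{array}
\]
and the lemma follows.
\end{proof}

\section{Upper bound on $I(X)$}\label{sec:upper}

\subsection{A positive definite majorant}

Put $\lambda:=\log\sqrt6$ and
\[
W(t):=\begin{cases}
e^{-2|t|}&\text{if }|t|\le\ell,\\
\frac95e^{-2|t|}-\frac1{20}e^{2|t|}&\text{if }\ell\le|t|\le\lambda,\\
0&\text{if }|t|\ge\lambda.
\end{cases}
\]
This function is continuous, even, non-negative, and non-increasing for $t\ge0$.

\begin{lemma}\label{lem:W}
We have $\Wh(\xi):=\int_{\mathbb R}W(t)e^{i\xi t}\,dt=P(\xi)/(4+\xi^2)$, where
\[
P(\xi):=4+\tfrac85\cos\ell\xi-\tfrac{12}5\cos\lambda\xi\in[0,8].
\]
Consequently $M\le4S$, where
\[
S:=\sum_{\rho,\rho'}\frac{\Wh(\gamma-\gamma')}{|\rho\rho'|}.
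\]
\end{lemma}
\begin{proof}
On each of the three ranges one checks that
\[
W(t)=e^{-2|t|}+\tfrac15\bigl(e^{-2|t-\ell|}+e^{-2|t+\ell|}\bigr)-\tfrac3{10}\bigl(e^{-2|t-\lambda|}+e^{-2|t+\lambda|}\bigr).
\]
The transform of $e^{-2|t|}$ is $4/(4+\xi^2)$, which gives the formula for $\Wh$. Next,
\begin{equation}\label{eq:reflect}
Q(z)=4\int_0^\ell e^{-2t}f_z(\ell-t)^2\,dt\le4\int_{\mathbb R}W(t)f_z(\ell-t)^2\,dt .
\end{equation}
Expand the square in the last integral. Since $\Wh\ge0$, the term indexed by $\rho,\rho'$ has modulus $\Wh(\gamma-\gamma')/|\rho\rho'|$.
\end{proof}

\subsection{Bounding the series $S$}

Define
\[
G(t):=\sum_\rho\frac{e^{i\gamma t}}\rho=e^{-t/2}D(e^t),\qquad
\tau(t):=\sum_{\gamma>0}\frac{e^{i\gamma t}}{|\rho|^2},\qquad E(t):=2\Re\tau(t).
\]
It is classical that $\tau(0)=1+\frac12C-\frac12\log4\pi=0.0230957\ldots$. The differentiated series for $E$ converges locally in $L^2$, so $E$ is locally absolutely continuous. As $1/\rho=(\frac12-i\gamma)/|\rho|^2$, we have almost everywhere
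\begin{equation}\label{eq:GE}
G(t)=\tfrac12E(t)-E'(t),\qquad G(-t)=\tfrac12E(t)+E'(t).
\end{equation}
We compare $S$ with the integral of $WG^2$, which involves only elementary functions.

\begin{lemma}\label{lem:R}
We have $S<\int_{\mathbb R}W(t)G(t)^2\,dt+0.002430$.
\end{lemma}
\begin{proof}
The difference between $S$ and the integral is
\[
R:=\sum_{\rho,\rho'}\frac{\Wh(\gamma-\gamma')\,\Delta}{|\rho\rho'|^2},\qquad \Delta:=|\rho\rho'|-\tfrac14-\gamma\gamma' .
\]
If $\gamma\gamma'>0$, then
\[
\Delta=\frac{(\gamma-\gamma')^2/4}{|\rho\rho'|+\frac14+\gamma\gamma'}\le\frac{(\gamma-\gamma')^2}{8\cdot14^2}.
\]
Since $\xi^2\Wh(\xi)\le8$, these pairs contribute at most $2\tau(0)^2/14^2<6\cdot10^{-6}$.

If $\gamma\gamma'<0$, we use $|\rho\rho'|\le\frac12(|\rho|^2+|\rho'|^2)$, which gives $\Delta\le\frac12(\gamma-\gamma')^2$. These pairs therefore contribute at most
\begin{equation}\label{eq:opp}
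\sum_{\gamma,\gamma'>0}\frac{P(\gamma+\gamma')}{|\rho\rho'|^2}
=4\tau(0)^2+\tfrac85\Re\bigl(\tau(\ell)^2\bigr)-\tfrac{12}5\Re\bigl(\tau(\lambda)^2\bigr).
\end{equation}
By \eqref{eq:GE} we have $2\Re\tau(t)=G(t)+G(-t)$. Evaluating this by \eqref{eq:big} and \eqref{eq:small}, with a one-sided limit at $t=\ell$, we find
\[
\Re\tau(\ell)=-0.00866\ldots,\qquad \Re\tau(\lambda)=0.0051\ldots .
\]
From \eqref{eq:zeros},
\[
\sum_{n\le10}\frac{\sin\lambda\gamma_n}{|\rho_n|^2}=0.00023\ldots,\qquad
\tau(0)-\sum_{n\le10}\frac1{|\rho_n|^2}=0.00956\ldots,
\]
with the two sums below $0.000235$ and $0.009562$ respectively. Thus $|\Im\tau(\lambda)|<0.0098$, and \eqref{eq:opp} is at most
\[
4(0.0231)^2+\tfrac85(0.0087)^2+\tfrac{12}5\bigl(0.0098^2-0.0051^2\bigr)<0.002424 .
\]
Adding the two contributions gives $R<0.002430$.
\end{proof}

\begin{lemma}\label{lem:WG}
We have $\int_{\mathbb R}W(t)G(t)^2\,dt<0.100807$.
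\end{lemma}
\begin{proof}
By \eqref{eq:GE}, $G(t)^2-G(-t)^2=-(E^2)'(t)$. Integrating by parts, and using $W'\le0$ on $(0,\infty)$, we obtain
\[
\int_0^\infty W(t)\bigl(G(t)^2-G(-t)^2\bigr)\,dt=E(0)^2+\int_0^\infty W'(t)E(t)^2\,dt\le4\tau(0)^2<0.002135 .
\]
The integral in the lemma is therefore less than $2J+0.002135$, where
\[
J:=\int_0^\infty W(t)G(-t)^2\,dt=\int_{1/2}^1D(x)^2\,dx+\int_{1/\sqrt6}^{1/2}w(x)D(x)^2\,dx
\]
and $w(x):=\frac95-\frac1{20}x^{-4}$. By Lemma~\ref{lem:K}, the first integral on the right is less than $0.048442$.

For the second we use Simpson's rule with four subintervals. By \eqref{eq:small}, the values of $wD^2$ at the five nodes are, with errors below $10^{-6}$,
\[
0,\quad0.000971,\quad0.006076,\quad0.016728,\quad0.032883 .
\]
The Simpson sum is less than $0.000886$. On this interval, $D$ and its first four derivatives are bounded in modulus by $0.19$, $2.3$, $8$, $40$, $270$. The corresponding bounds for $w$ are $1$, $18$, $216$, $3200$, $55000$. Leibniz's rule gives $|(wD^2)^{(4)}|<5\cdot10^4$, so the quadrature error is less than $8\cdot10^{-6}$. Hence $J<0.048442+0.000894=0.049336$, and the lemma follows.
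\end{proof}

Combining Lemmas~\ref{lem:W}--\ref{lem:WG}, we arrive at
\begin{equation}\label{eq:M}
M<4(0.100807+0.002430)<0.413 .
\end{equation}
In view of Lemma~\ref{lem:reduce}, this proves the upper bound in Theorem~\ref{th:main}.

\section{Lower bound on $I(X)$}\label{sec:lower}

Suppose for a moment that RH fails, and let $\Theta>\frac12$ be the supremum of the real parts of the zeros. Then \cite[Thm.~7]{SP} gives $\int_X^{2X}|\psi(x)-x|\,dx\gg_\varepsilon X^{1+\Theta-\varepsilon}$ for all large $X$. By Cauchy--Schwarz, $I(X)/X^2\to\infty$. So we may continue to assume RH, and by Lemma~\ref{lem:reduce} it suffices to show that $m>0.0041$.

Put $x_n:=\ell\gamma_n/(2\pi)$ and $r_n:=|\rho_1/\rho_n|$. For real $\alpha,\beta$ we take the test function $g=\alpha g_1+\beta g_2$ on $[-1,1]$, where
\begin{align*}
g_1(y)&:=\sin\pi y+0.4\sin2\pi y-0.03\sin3\pi y,\\
g_2(y)&:=0.6\cos\tfrac12\pi y+\cos\tfrac32\pi y+0.12\cos\tfrac52\pi y .
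\end{align*}
Its transform is $\gh(x):=\int_{-1}^1g(y)e^{i\pi xy}\,dy=i\alpha u(x)+\beta v(x)$, with
\begin{align}
u(x)&=\frac{2\sin\pi x}\pi\left(-\frac1{x^2-1}+\frac{0.8}{x^2-4}+\frac{0.09}{x^2-9}\right),\label{eq:u}\\
v(x)&=\frac{2\cos\pi x}\pi\left(-\frac{0.3}{x^2-1/4}+\frac{1.5}{x^2-9/4}-\frac{0.3}{x^2-25/4}\right).\label{eq:v}
\end{align}
Table~\ref{tab} lists the values at the first ten zeros. The last three columns are used in the next proof.

\begin{table}[ht]
\centering
\begin{tabular}{c|rr|rrr}
$n$&$u(x_n)$&$v(x_n)$&$10^4U_n$&$10^4V_n$&$10^4d_n$\\\hline
1&$0.76468$&$0.96799$&&&\\
2&$0.17556$&$0.26216$&1181&1764&1474\\
3&$0.00233$&$-0.00872$&14&50&28\\
4&$-0.03003$&$-0.02202$&140&103&149\\
5&$-0.01536$&$0.01829$&67&79&77\\
6&$0.00279$&$0.03152$&11&119&60\\
7&$0.00328$&$-0.00131$&12&5&12\\
8&$0.00129$&$-0.02033$&5&67&34\\
9&$-0.00052$&$-0.01280$&2&38&19\\
10&$-0.00034$&$-0.00056$&2&2&2\\\hline
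tail&&&70&603&306
\end{tabular}
\caption{The entries for $u$ and $v$ have errors below $10^{-5}$. For $2\le n\le10$ we have $r_n|u(x_n)|\le U_n$ and $r_n|v(x_n)|\le V_n$.}\label{tab}
\end{table}

\begin{lemma}\label{lem:others}
Let $\Sigma:=\sum_{n\ge2}r_n|\gh(x_n)|$. Then $\Sigma^2\le0.0255\alpha^2+0.0863\beta^2$.
\end{lemma}
\begin{proof}
We first bound the terms with $n>10$, for which $x_n^2>34$. Multiplied by $x^2$, the brackets in \eqref{eq:u} and \eqref{eq:v} become
\begin{gather*}
-0.11-\frac1{x^2-1}+\frac{3.2}{x^2-4}+\frac{0.81}{x^2-9},\\
0.9-\frac{0.075}{x^2-1/4}+\frac{3.375}{x^2-9/4}-\frac{1.875}{x^2-25/4}.
\end{gather*}
For $x^2>34$ these have moduli at most $0.11$ and $0.95$ respectively. Since $8\pi|\rho_1|/\ell^2<740$, it follows that
\[
r_n|\gh(x_n)|\le740\,\gamma_n^{-3}\sqrt{(0.11\alpha)^2+(0.95\beta)^2}\qquad(n>10).
\]
Take $T=52.9$, so that $N(T)=10$. Partial summation and \eqref{eq:NT} give
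\begin{align*}
\sum_{n>10}\frac1{\gamma_n^3}&=3\int_T^\infty\frac{N(t)-10}{t^4}\,dt\\
&\le\frac{3\bigl(2\log(T/2\pi)-1\bigr)}{8\pi T^2}+\frac{0.28(\log T+\frac13)-\frac{73}8}{T^3}<8.561\cdot10^{-5}.
\end{align*}
As $740\cdot8.561\cdot10^{-5}<0.0634$, the terms with $n>10$ contribute at most $\sqrt{(0.0070\alpha)^2+(0.0603\beta)^2}$ to $\Sigma$. This is the row marked ``tail'' in Table~\ref{tab}.

Now let $j$ run over the last ten rows of the table. By Cauchy--Schwarz with the weights $d_j$,
\[
\Sigma^2\le\Bigl(\sum_j\sqrt{\alpha^2U_j^2+\beta^2V_j^2}\Bigr)^2\le\sum_jd_j\sum_j\frac{\alpha^2U_j^2+\beta^2V_j^2}{d_j}.
\]
Here $\sum d_j=0.2161$, $\sum U_j^2/d_j<0.1177$ and $\sum V_j^2/d_j<0.3990$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:margin}
For all real $\alpha,\beta$ we have $|\gh(x_1)|\ge\Sigma$ and
\[
\bigl(|\gh(x_1)|-\Sigma\bigr)^2\ge0.297\int_{-1}^12^{-y}g(y)^2\,dy .
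\]
\end{lemma}
\begin{proof}
The table gives $|\gh(x_1)|^2\ge0.5846\alpha^2+0.9369\beta^2$, so the first claim follows from Lemma~\ref{lem:others}. For real $a,b$ and $0<\eta<1$ we have $(a-b)^2\ge(1-\eta)(a^2-b^2/\eta)$. Taking $\eta=0.24$, we obtain
\begin{equation}\label{eq:margin}
\bigl(|\gh(x_1)|-\Sigma\bigr)^2\ge0.3635\alpha^2+0.4387\beta^2 .
\end{equation}
For integers $k$,
\begin{align*}
\int_{-1}^12^{-y}\cos(k\pi y)\,dy&=\frac{3\ell(-1)^k}{2(\ell^2+k^2\pi^2)},\\
\int_{-1}^12^{-y}\sin\bigl((k+\tfrac12)\pi y\bigr)\,dy&=\frac{5\ell(-1)^{k+1}}{2(\ell^2+(k+\frac12)^2\pi^2)}.
\end{align*}
Hence the integrals of $g_1^2$, $g_2^2$ and $g_1g_2$ against $2^{-y}$ are $1.2076\ldots$, $1.4083\ldots$ and $0.02798\ldots$ respectively. Since $0.056|\alpha\beta|\le0.014\alpha^2+0.056\beta^2$, we get
\[
\int_{-1}^12^{-y}g(y)^2\,dy\le1.222\alpha^2+1.465\beta^2 .
\]
Comparison with \eqref{eq:margin} completes the proof.
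\end{proof}

Fix $z\in\T$ and put $F(y):=f_z\bigl(\frac12\ell(1+y)\bigr)$. Then
\[
F(y)=2\Re\sum_{n\ge1}a_ne^{i\pi x_ny}\quad\text{with }|a_n|=\frac1{|\rho_n|},\qquad
Q(z)=\ell\int_{-1}^12^yF(y)^2\,dy .
\]
Neither $u(x_1)$ nor $v(x_1)$ vanishes, so we can choose $\alpha,\beta$ to make $a_1\gh(x_1)$ real and positive. For this choice,
\[
\int_{-1}^1F(y)g(y)\,dy=2\Re\sum_{n\ge1}a_n\gh(x_n)\ge\frac2{|\rho_1|}\bigl(|\gh(x_1)|-\Sigma\bigr).
\]
The square of the left side is at most $\ell^{-1}Q(z)\int_{-1}^12^{-y}g(y)^2\,dy$. Since $z$ was arbitrary, Lemma~\ref{lem:margin} gives
\begin{equation}\label{eq:m}
m\ge0.297\cdot\frac{4\ell}{|\rho_1|^2}>0.297\cdot0.01386>0.0041 .
\end{equation}
This completes the proof of Theorem~\ref{th:main}. Inserting \eqref{eq:M} and \eqref{eq:m} into Lemma~\ref{lem:reduce} also gives the following.

\begin{corollary}\label{cor:all}
Assume RH. For every $X\ge2$,
\[
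\sqrt{0.0041}-\frac{\log2\pi}{\sqrt X}<\frac{\sqrt{I(X)}}X<\sqrt{0.413}+\frac{\log2\pi}{\sqrt X}.
\]
In particular, Pintz's bound $I(X)\le X^2$ holds for all $X\ge27$.
\end{corollary}

\section{The limit points of $I(X)/X^2$}\label{sec:limit}

\subsection{Proof of Theorem~\ref{th:RH}}

We use Dirichlet's approximation theorem to reproduce the behaviour of $D$ near $x=1$ at arbitrarily large $x$. This device goes back to Littlewood's oscillation theorem, and it is applied to mean squares in \cite[\S5]{BPT}.

By Dirichlet's theorem there is a sequence $Y_j\to\infty$ for which $z(Y_j)$ tends to the identity of $\T$. Hence $z(XY_j)\to z(X)$ for each fixed $X>0$. By Lemma~\ref{lem:reduce} and the continuity of $Q$, every element of
\[
\mathcal V:=\{Q(z(X)):X>0\}
\]
is a limit point of $I(X)/X^2$. Conversely, Lemma~\ref{lem:reduce} shows that every limit point lies in the closure of $\mathcal V$. The set $\mathcal V$ is an interval, being a continuous image of $(0,\infty)$. This proves the first assertion, and also that $m\le A_1$ and $A_2\le M$. By \eqref{eq:M} and \eqref{eq:m}, it remains only to exhibit one large and one small element of $\mathcal V$.

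First take $X=21/40$. On $(\frac12,\frac{21}{40}]$ the function $D$ is negative and concave, so $D^2$ is convex. The values of $D$ at the endpoints are $-0.1652\ldots$ and $-0.1253\ldots$, and the trapezium rule gives $\int_{1/2}^{21/40}D^2<0.00054$. For $0<\delta\le\frac1{20}$, formula \eqref{eq:big} gives
\[
D(1+\delta)=\tfrac12\log\frac b\delta+\delta+\log(1+\delta)-\tfrac12\log\Bigl(1+\frac\delta2\Bigr)\ge\tfrac12\log\frac b\delta+1.72\delta>0,
\]
where $b=e^2/(8\pi^2)$. With $\mu:=\log20b=0.6268\ldots$, it follows that
\[
\int_1^{21/20}D(x)^2\,dx\ge\frac{\mu^2+2\mu+2}{80}+\frac{1.72(2\mu+1)}{1600}+\frac{1.72^2}{24000}>0.0481 .
\]
Lemma~\ref{lem:K} now yields
\[
A_2\ge Q\bigl(z(\tfrac{21}{40})\bigr)>\frac{0.04844-0.00054+0.0481}{(21/40)^2}>0.348 .
\]

Next take $X=9/20$. On $[\frac9{20},\frac12)$ the function $D$ is positive and lies below its tangent at $0.475$, so
\[
0<D(x)\le0.13785+1.814(x-0.475).
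\]
Thus $\int_{9/20}^{1/2}D^2<0.000985$, while Lemma~\ref{lem:K} gives $\int_{1/2}^{9/10}D^2<0.001673$. Therefore
\[
A_1\le Q\bigl(z(\tfrac9{20})\bigr)<\frac{0.000985+0.001673}{(9/20)^2}<0.0132 .
\]
This proves Theorem~\ref{th:RH}.

\subsection{Proof of Theorem~\ref{th:LI}}

Under LI, Kronecker's theorem shows that the points $z(X)$ are dense in $\T$. The closure of $\mathcal V$ is then $[m,M]$, so $A_1=m$ and $A_2=M$. The only claim still to be proved is $M>0.38$, for which we use a dual description of $M$.

\begin{lemma}\label{lem:dual}
Let $h$ run over the real $C^1$ functions on $[0,\ell]$ that are not identically zero, and put $H(s):=\int_0^\ell h(t)e^{-st}\,dt$. Then
\[
M=4\sup_h\ \Bigl(\sum_\rho\frac{|H(1+i\gamma)|}{|\rho|}\Bigr)^2\Big/\int_0^\ell h(t)^2\,dt .
\]
\end{lemma}
\begin{proof}
By the equality in \eqref{eq:reflect}, $\frac12\sqrt{Q(z)}$ is the supremum, over $h$ of unit $L^2$ norm, of
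\[
\int_0^\ell h(t)e^{-t}f_z(\ell-t)\,dt=2\Re\sum_{n\ge1}\frac{z_n2^{i\gamma_n}H(1+i\gamma_n)}{\rho_n}.
\]
For fixed $h$ the series converges absolutely, and its maximum over $z$ is $\sum_\rho|H(1+i\gamma)|/|\rho|$. Now interchange the two suprema.
\end{proof}

Let $h_0$ be the function on $[0,\infty)$ with Laplace transform
\[
H_0(s):=\Bigl(s-\frac12\Bigr)\left(\frac{s+199}{(s+24)(s+289)}\right)^2 .
\]
The first factor equals $\rho$ at $s=1+i\gamma$, so
\[
\frac{|H_0(1+i\gamma)|}{|\rho|}=\frac{\gamma^2+200^2}{(\gamma^2+25^2)(\gamma^2+290^2)}=\frac{25/53}{\gamma^2+25^2}+\frac{28/53}{\gamma^2+290^2}.
\]
For $p>\frac12$, Hadamard's product for the completed zeta-function gives
\[
Z(p):=\sum_\rho\frac p{\gamma^2+p^2}=\frac{2p}{p^2-\frac14}-\frac{\log\pi}2+\frac12\frac{\Gamma'}\Gamma\Bigl(\frac p2+\frac14\Bigr)+\frac{\zeta'}\zeta\Bigl(p+\frac12\Bigr).
\]
Thus $Z(25)=0.76056\ldots$ and $Z(290)=1.92203\ldots$, whence
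\[
\sum_\rho\frac{|H_0(1+i\gamma)|}{|\rho|}>0.017851 .
\]

Put $(p_1,p_2)=(24,289)$, $c_1=39025/82945$ and $c_2=1-c_1$. By Plancherel's theorem,
\begin{align*}
\int_0^\infty h_0(t)^2\,dt&=\frac1{2\pi}\int_{\mathbb R}\bigl(\xi^2+\tfrac14\bigr)\Bigl(\sum_{j=1}^2\frac{c_j}{\xi^2+p_j^2}\Bigr)^2d\xi\\
&=\sum_{j,k=1}^2\frac{c_jc_k}{2(p_j+p_k)}\Bigl(1+\frac1{4p_jp_k}\Bigr)<0.003346 .
\end{align*}

Let $h$ be the restriction of $h_0$ to $[0,\ell]$. Partial fractions show that $h_0$ is a linear combination of $e^{-24t}$, $te^{-24t}$, $e^{-289t}$ and $te^{-289t}$, with coefficients of modulus less than $34$. An integration by parts therefore gives $|H(1+i\gamma)-H_0(1+i\gamma)|<10^{-5}/|\gamma|$. Since $\sum_\rho|\gamma\rho|^{-1}<0.05$, the restriction changes the sum over zeros by less than $10^{-6}$, and it can only decrease the norm. By Lemma~\ref{lem:dual},
\[
M>\frac{4(0.01785)^2}{0.003346}>0.38 .
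\]
This proves Theorem~\ref{th:LI}.

\begin{remark}
For $T\ge100$, the proof of \cite[Thm.~3]{BPT} shows that discarding the zeros with $|\gamma|>T$ alters $Q(z)$ by at most $(10\log^3T+11\log^2T)/(\pi^2T)$, uniformly in $z$. So $m$ and $M$ can in principle be computed to any accuracy by optimising over finitely many phases. We have not carried out such a computation.
\end{remark}

\end{document}
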